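\documentclass[12pt]{amsart}

\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Rplus}{\R_{>0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssminus}{\smallsetminus}
\newcommand{\Inv}{^{-1}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title[Nonabelian convexity package]
{Nonabelian convexity package for momentum maps on contact
and conformal symplectic manifolds}
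\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a nontrivial compact connected Lie group $K$ act effectively on a
compact connected cooriented contact manifold. If $K$ is a two-torus,
assume that the momentum map has a zero; if $K$ is a circle, assume that
the momentum map does not change sign. We prove that the momentum image of
the symplectization, together with the origin, meets a Weyl chamber in a
convex rational polyhedral cone, that the nonzero level sets are connected
and carry the fundamental group, and that the induced map to the chamber is
open onto its image. This extends a theorem of Chiang and Karshon on tori
of dimension greater than two to nonabelian groups, and settles the two
dimensional case that they left open. We prove the same results for
Hamiltonian actions on compact strict conformal symplectic manifolds,
without assuming that the action is of Lee type.
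\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $K$ be a compact connected Lie group, with Lie algebra $\fk$, maximal
torus $T$, and closed Weyl chamber $\ft^*_+ \subset \ft^* \subset \fk^*$.
For a map $\Phi$ with values in $\fk^*$, let $\Phi_+(y)$ be the point at
which the coadjoint orbit of $\Phi(y)$ meets $\ft^*_+$. When $K$ is a
torus, $\Phi_+ = \Phi$. If $\Phi$ is the momentum map of a compact connected
Hamiltonian $K$--manifold, the convexity theorem of Atiyah,
Guillemin--Sternberg, and Kirwan, in its full form, makes three assertions
\cite{At,GS,Ki,Sj,Kn}:
\begin{itemize}
\item[(S1)] The image of $\Phi_+$ is a convex polytope.
\item[(S2)] Each level set of $\Phi$ is connected.
\item[(S3)] The map $\Phi_+$ is open onto its image.
\end{itemize}

Contact analogues are known for tori of dimension greater than two.
Lerman~\cite{Le} treated momentum maps without zeros, and Chiang and
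Karshon~\cite{CK} removed this restriction. For the circle, and for the
two-torus with a momentum map that has no zeros, there are counterexamples.
The case of a two-torus whose momentum map has a zero was left open in
\cite[Remark~1.5]{CK}.

In this paper we settle that case, and we extend the theorem to all
nonabelian compact connected groups. Let $K \neq \{1\}$ act effectively on
a compact connected cooriented contact manifold $M$, let
$$ \Psi \co M \times \Rplus \to \fk^* $$
be the momentum map on the symplectization, and let
$$ C(\Psi) := \{0\} \cup \Psi_+(M \times \Rplus) $$
be the \emph{momentum cone}. Suppose that we are in neither of the following
two \emph{exceptional} situations.
\begin{itemize}
\item[(E1)] $K$ is a circle, and the momentum map takes both positive and
negative values.
\item[(E2)] $K$ is a two-torus, the momentum map has no zeros, and its image
lies in no closed half-plane bounded by a line through the origin.
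\end{itemize}
Then the following hold.
\begin{itemize}
\item[(C1)] $C(\Psi)$ is a convex rational polyhedral cone.
\item[(C2)] For every nonzero $\mu$ in the image of $\Psi$, the level set
$\Psi\Inv(\mu)$ is path connected, and
$\pi_1(\Psi\Inv(\mu)) \to \pi_1(M)$ is onto.
\item[(C3)] The map $\Psi_+$ is open onto its image.
\item[(C4)] Every path in the image of $\Psi_+$, other than the constant
path at the origin, lifts to $M \times \Rplus$, and both endpoints of the
lift can be prescribed.
\end{itemize}
See Theorem~\ref{contact main}. Neither exception can be dropped
(Example~\ref{ex:sharp}). The statement on fundamental groups and the
lifting of arbitrary paths go beyond \cite{CK} even for tori of dimension
greater than two.

We deduce these results from a theorem in which the $\Rplus$ symmetry of
the symplectization is replaced by a discrete group; see
Theorem~\ref{general main}. That theorem also gives (C1)--(C4) on the
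symplectic cover of any compact connected strict conformal symplectic
manifold with a nonexceptional effective Hamiltonian action; see
Theorem~\ref{lcs main}.

\bigskip

Here are our conventions. A \emph{Hamiltonian $K$--manifold} is a symplectic
manifold $(Q,\omega)$ with a symplectic $K$ action and an equivariant map
$\Phi \co Q \to \fk^*$ whose components satisfy
$d\Phi^\zeta = -\iota(\zeta_Q)\omega$ for $\zeta \in \fk$. An action on a
contact manifold $M$ is required to preserve the contact distribution. By
averaging, this distribution is the kernel of an invariant one-form $\alpha$
that induces the given coorientation. The \emph{symplectization} is
$(M \times \Rplus, d(t\alpha))$. It is a Hamiltonian $K$--manifold, with $K$
acting on the first factor and with the \emph{contact momentum map}
\begin{equation} \label{contact mm}
 \Psi^\zeta(x,t) = t \, \alpha(\zeta_M(x)).
\end{equation}
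A \emph{convex rational polyhedral cone} in $\ft^*$ is the set of
nonnegative linear combinations of finitely many elements of the weight
lattice.

\begin{Remark} \label{rk:earlier}
Some nonabelian cases follow from earlier work. If $K$ is semisimple and
$\Psi$ has no zeros, then $\Psi$ is proper over $\fk^* \ssminus \{0\}$, and
this set meets the chamber in a convex set, so the convexity theorems for
proper momentum maps apply; see \cite{LMTW} and \cite[Theorem~3.2]{We}.
Lin and Sjamaar~\cite{LS} prove a convexity theorem for presymplectic
manifolds, which applies to $(M,d\alpha)$ when the action is clean with
respect to the Reeb foliation. We assume neither properness nor cleanness.
\end{Remark}

\begin{Remark} \label{rk:lee}
On conformal symplectic manifolds, convexity theorems are due to Belgun,
Goertsches, and Petrecca~\cite{BGP} for tori and to Chen, Sjamaar, and
Yang~\cite{CSY} for compact connected groups. They concern actions
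\emph{of Lee type}, which means that the twisted momentum map takes values
in an affine hyperplane that misses the origin. This excludes all momentum
maps with zeros and all semisimple groups. Some such condition is needed
for the convexity of the twisted momentum image itself, which is not a
conformally invariant property. We show that, on a compact manifold and
outside (E1) and (E2), the \emph{cone} over this image is convex with no
further condition.
\end{Remark}

The main difficulty is that the momentum map need not be proper, even over
the complement of the origin. In \cite{CK} this is overcome by excising a
neighborhood of the zero level set and passing to a map to a sphere. We
replace properness by a uniformity that comes from scaling, and we work in
the vector space throughout.

In Section~\ref{sec:sheets} we define a \emph{sheet} of a map over an open
convex set. Roughly, this is an open subset of the domain on which the
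convexity package holds. A convex set is \emph{evenly covered} if its
preimage is a disjoint union of sheets. In Section~\ref{sec:local-global} we
show that being evenly covered is a local property of an open convex set,
just as a covering of a convex set is trivial.

In Section~\ref{sec:self-similar} we consider maps that are rescaled by a
cocompact group of isometries. Over a value $u \neq 0$, the local convexity
properties of such a map hold on a ball whose radius is a fixed multiple of
$\|u\|$, uniformly along the level set. It follows that every open
half-space bounded by a hyperplane through the origin is evenly covered. In
Section~\ref{sec:half-spaces} we give three conditions, each of which forces
such a half-space to have at most one sheet. They correspond to nonabelian
groups, to tori of dimension greater than two, and to the open case of
\cite{CK}.

Section~\ref{sec:package} derives the global properties of the map.
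Section~\ref{sec:momentum} applies them to momentum maps, and
Section~\ref{sec:examples} contains examples.

\medskip

Our only substantial input from symplectic geometry is the local convexity
theorem of Sjamaar~\cite{Sj}, in the form given by Knop~\cite{Kn}.
Local--to--global arguments for momentum maps go back to Condevaux, Dazord,
and Molino~\cite{CDM}; for versions with proper, closed, or more general
maps, see \cite{HNP,BK,BOR,RS}. Studying the components of preimages of
half-spaces, and comparing them by placing three points in one half-space,
are ideas of Lerman~\cite{Le}. Our treatment of nonabelian groups is modeled
on the use of the principal face in~\cite{LMTW}. For tori of dimension
greater than two, the description of the momentum cone as the local cone at
a zero of the momentum map appears in \cite[Section~7]{CK}. Fundamental
groups in the presence of a proper momentum map were studied by
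Li~\cite{Li,Li2}.

\section{Sheets}
\label{sec:sheets}

In Sections~\ref{sec:sheets}--\ref{sec:package}, $X$ is a locally compact
separable metric space, $E$ is a finite dimensional Euclidean vector space,
and $f \co X \to E$ is continuous. Balls are open, and $B(u,r)$ is the ball
with center $u$ and radius $r$. A \emph{half-space} is always an open
half-space whose boundary passes through the origin. We regard the empty set
as connected.

\begin{Lemma} \label{preimage}
Under a continuous open surjection with connected level sets, the preimage
of a connected set is connected.
\end{Lemma}

\begin{proof}
Let $A$ be a connected subset of the target. The restriction of the map to
the preimage of $A$ is open as a map to $A$. If this preimage is the
disjoint union of two relatively open sets, then each of them is a union of
level sets. Their images are then disjoint open subsets of $A$ that cover
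$A$, so one of them is empty.
\end{proof}

\begin{Definition} \label{def:sheet}
Let $B \subset E$ be open and convex. A \emph{sheet over $B$} is a nonempty
open subset $S$ of $f\Inv(B)$ such that
\begin{itemize}
\item the set $f(S)$ is convex and is closed in $B$;
\item the map $f|_S \co S \to f(S)$ is open and has connected level sets.
\end{itemize}
The set $B$ is \emph{evenly covered} if $f\Inv(B)$ is the union of a
(possibly empty) family of pairwise disjoint sheets over $B$.
\end{Definition}

\begin{Lemma} \label{basic}
Let $S$ be a sheet over $B$.
\begin{enumerate}
\item If $A \subset E$ is convex, then $S \cap f\Inv(A)$ is connected. In
particular, $S$ is connected.
\item If $B' \subset B$ is open and convex, then $S \cap f\Inv(B')$ is
either empty or a sheet over $B'$.
\item If $S' \subset S$ is also a sheet over $B$, then $f(S') = f(S)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
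For (1), apply Lemma~\ref{preimage} to $f|_S$ and the convex set
$A \cap f(S)$. Part (2) is immediate from the definition. In (3), the
nonempty set $f(S')$ is open in $f(S)$ because $f|_S$ is open, and it is
closed in $f(S)$ because it is closed in $B$. Since $f(S)$ is connected, the
two sets are equal.
\end{proof}

Thus, if $B$ is evenly covered, the sheets in Definition~\ref{def:sheet} are
the connected components of $f\Inv(B)$, and every open convex subset of $B$
is evenly covered. When we speak of \emph{the sheets} over an evenly covered
set, we mean these components.

\begin{Lemma} \label{glue}
Let $B$ be open and convex. Suppose that $f\Inv(B)$ is covered by a family
of sheets over $B$, and that any two members of the family that intersect
are contained in a common sheet over $B$. Then $B$ is evenly covered.
\end{Lemma}

\begin{proof}
Call two members of the family equivalent if they are joined by a finite
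chain of members in which consecutive terms intersect. The unions of the
equivalence classes are disjoint open sets that cover $f\Inv(B)$. Let $S$ be
one of these unions. We show that it is a sheet.

Let $V, V' \subset S$ be intersecting members of the family, and let $U$ be
a sheet over $B$ that contains both. Since $U$ is connected, $U \subset S$.
By Lemma~\ref{basic}(3), $f(V) = f(U) = f(V')$. Hence all the members in $S$
have the same image, which is $f(S)$. So $f(S)$ is convex and closed in $B$,
and $f|_S \co S \to f(S)$ is open.

Fix $w \in f(S)$. Each member $V \subset S$ meets $f\Inv(w)$ in a nonempty
connected set. For $V$, $V'$, $U$ as above, the sets $V \cap f\Inv(w)$ and
$V' \cap f\Inv(w)$ lie in the connected subset $U \cap f\Inv(w)$ of $S$.
Following chains, we conclude that $S \cap f\Inv(w)$ is connected.
\end{proof}

\section{Local to global over a convex set}
\label{sec:local-global}

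A subset of $E$ is \emph{locally convex} if each of its points has a convex
relative neighborhood. The Tietze--Nakajima theorem \cite{Ti,Na} states that
a closed, connected, locally convex subset of $E$ is convex. We need a
relative version.

\begin{Lemma} \label{tietze}
Let $B \subset E$ be open and convex. A connected, locally convex set $P$
that is closed in $B$ is convex.
\end{Lemma}

\begin{proof}
Since $P$ is locally path connected, any two points of $P$ are joined by a
path in $P$. The convex hull $L$ of this path is a compact subset of $B$.
The set $P \cap L$ is compact and locally convex, and so are its connected
components. By the Tietze--Nakajima theorem, the component that contains the
path contains the segment between its endpoints.
\end{proof}

\begin{Lemma} \label{two sets}
Let $B_1$ and $B_2$ be evenly covered open convex sets whose union $B$ is
convex. Then $B$ is evenly covered.
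\end{Lemma}

\begin{proof}
Suppose that a sheet $S_1$ over $B_1$ meets a sheet $S_2$ over $B_2$. By
Lemma~\ref{basic}(1), the set $S_1 \cap f\Inv(B_2)$ is connected, so it is
contained in $S_2$. Likewise, $S_2 \cap f\Inv(B_1) \subset S_1$. So each
sheet over one of the two sets meets at most one sheet over the other.
Therefore, $f\Inv(B)$ is a disjoint union of connected open sets $S$, each
of which is either the union $S_1 \cup S_2$ of such a pair or an unpaired
sheet. In both cases, for $i=1,2$, the set $S \cap f\Inv(B_i)$ is empty or
is a sheet over $B_i$.

It follows that $f|_S \co S \to f(S)$ is open and has connected level sets,
and that $f(S)$ is closed in $B$ and locally convex. Because $f(S)$ is
connected, it is convex by Lemma~\ref{tietze}. So $S$ is a sheet over $B$.
\end{proof}

\begin{Proposition} \label{local-global}
Let $O \subset E$ be open and convex. If every point of $O$ lies in an
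evenly covered ball, then $O$ is evenly covered.
\end{Proposition}

\begin{proof}
For a compact convex set $L \subset O$, let $L^\eps$ be its open
$\eps$--neighborhood. Call $L$ \emph{good} if $L^\eps$ is evenly covered for
some $\eps > 0$, and hence for all smaller $\eps$. If an affine hyperplane
cuts $L$ into closed pieces $L_1$ and $L_2$, then
$L^\eps = L_1^\eps \cup L_2^\eps$. So, by Lemma~\ref{two sets}, $L$ is good
whenever both pieces are.

Suppose that some $L$ is not good. Repeated bisection produces a nested
sequence of nonempty compact convex sets that are not good and whose
diameters tend to zero. Their common point lies in an evenly covered ball,
which contains all but finitely many of them. These are then good, a
contradiction. So every $L$ is good.

Write $O$ as the union of open convex sets
$O_1 \subset O_2 \subset \cdots$ with compact closures in $O$. Each $O_j$ is
evenly covered. For $x \in f\Inv(O)$ and $j$ so large that $f(x) \in O_j$,
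let $S_j(x)$ be the sheet over $O_j$ through $x$, and let $S(x)$ be the
increasing union of these sheets. For $k \geq j$, the set
$S_k(x) \cap f\Inv(O_j)$ is connected and contains $S_j(x)$, so it equals
$S_j(x)$. Thus
$$ S(x) \cap f\Inv(O_j) = S_j(x) \quad \text{for all large } j, $$
which implies that $S(x)$ is a sheet over $O$. Any two of the sets $S(x)$
are equal or disjoint, and they cover $f\Inv(O)$.
\end{proof}

\section{Self-similar maps}
\label{sec:self-similar}

\begin{Definition} \label{def:conical}
The map $f$ is \emph{locally conical} if for every $x \in X$ there is a
closed convex cone $C_x$ with vertex $f(x)$ that has the following property.
Every neighborhood of $x$ contains a neighborhood $U$ of $x$ that is a sheet
over a ball $B$ centered at $f(x)$, with $f(U) = C_x \cap B$. We call such a
$U$ a \emph{basic neighborhood} of $x$.
\end{Definition}

\begin{Definition} \label{def:self-similar}
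The map $f$ is \emph{self-similar} if there are a group $\Gamma$ acting on
$X$ by isometries, a compact set $D \subset X$ with $\Gamma \cdot D = X$,
and a nontrivial homomorphism $\chi \co \Gamma \to \Rplus$, such that
$$ f(\gamma x) = \chi(\gamma) f(x)
   \quad \text{for all } \gamma \in \Gamma \text{ and } x \in X. $$
\end{Definition}

In this situation, if $S$ is a sheet over $B$, then $\gamma S$ is a sheet
over $\chi(\gamma) B$.

\begin{Proposition} \label{uniform}
If $f$ is locally conical and self-similar, then every half-space is evenly
covered.
\end{Proposition}

\begin{proof}
By Proposition~\ref{local-global}, it is enough to find an evenly covered
ball around each $u \neq 0$.

If $U$ is a basic neighborhood over the ball $B(v,r)$, define its
\emph{core} to be $U' = U \cap f\Inv(B(v,r/2))$. Choose basic neighborhoods
$U_1,\ldots,U_n$ whose cores cover $D$. By the Lebesgue number lemma, there
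is $\lambda > 0$ such that every ball of radius $\lambda$ centered in $D$
lies in one of these cores. Since $\Gamma$ acts by isometries, every ball of
radius $\lambda$ in $X$ lies in some $\gamma U_i'$ with $i \leq n$. Next,
choose basic neighborhoods $U_{n+1},\ldots,U_m$ of diameter less than
$\lambda$ whose cores also cover $D$.

For $1 \leq i \leq m$, let $B_i = B(v_i,r_i)$ be the ball that corresponds
to $U_i$, and set
$$ \eta = \min_i \frac{r_i}{2(\|v_i\| + r_i)} \ \in \ (0,\tfrac12]. $$
If $w \in f(U_i')$, then $\|w - v_i\| < r_i/2$ and
$\eta \|w\| \leq r_i/2$, so $B(w,\eta\|w\|) \subset B_i$. Rescaling, we get
\begin{equation} \label{scale}
 B(w,\eta\|w\|) \subset \chi(\gamma) B_i
 \quad \text{for all } w \in f(\gamma U_i').
\end{equation}

Now fix $u \neq 0$ and let $B = B(u,\eta\|u\|/3)$. Every $w \in B$ satisfies
$\|w\| \geq \frac23 \|u\|$, and so $B \subset B(w,\eta\|w\|)$. By
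\eqref{scale} and Lemma~\ref{basic}(2),
\begin{equation} \label{restrict}
 \gamma U_i' \cap f\Inv(B) \neq \varnothing
 \quad \Longrightarrow \quad
 \gamma U_i \cap f\Inv(B) \text{ is a sheet over } B.
\end{equation}

Consider the family of sets $\gamma U_j \cap f\Inv(B)$ for which $j > n$ and
$\gamma U_j'$ meets $f\Inv(B)$. By \eqref{restrict}, these are sheets over
$B$, and they cover $f\Inv(B)$. If two of them share a point $x$, then both
lie in the ball of radius $\lambda$ around $x$, and hence in some
$\gamma' U_i'$ with $i \leq n$. This set meets $f\Inv(B)$ at $x$. By
\eqref{restrict}, $\gamma' U_i \cap f\Inv(B)$ is a sheet over $B$, and it
contains both of the given sheets. Lemma~\ref{glue} now shows that $B$ is
evenly covered.
\end{proof}

\section{Preimages of half-spaces}
\label{sec:half-spaces}

Write $X^\times = X \ssminus f\Inv(0)$.

\begin{Lemma} \label{dense}
Let $X$ be connected and let $A \subset X$ be dense. If every point of $X$
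has an open neighborhood $U$ for which $U \cap A$ is connected, then $A$ is
connected.
\end{Lemma}

\begin{proof}
Let $A$ be the disjoint union of relatively open sets $A_1$ and $A_2$. Let
$X_i$ be the union of those open sets $U$ for which $U \cap A \subset A_i$.
By assumption, $X = X_1 \cup X_2$. The open set $X_1 \cap X_2$ misses $A$,
so it is empty. Hence one of the sets $X_i$ is empty, and then so is $A_i$.
\end{proof}

\begin{Proposition} \label{one sheet}
Suppose that $X$ is connected, that $f$ is locally conical, and that every
half-space is evenly covered. Suppose also that one of the following
conditions holds.
\begin{itemize}
\item[(a)] There is a half-space whose preimage is dense.
\item[(b)] $\dim E \geq 3$, and the preimage of every proper linear subspace
is nowhere dense.
\item[(c)] $\dim E = 2$, the preimage of every proper linear subspace is
nowhere dense, and $0 \in f(X)$.
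\end{itemize}
Then $X^\times$ is connected and dense, and there is at most one sheet over
each half-space.
\end{Proposition}

\begin{proof}
Assume (a), and let $A = f\Inv(H_0)$ be the dense preimage. By
Lemma~\ref{basic}(1), $A$ meets each basic neighborhood in a connected set.
By Lemma~\ref{dense}, $A$ is connected, so it is a single sheet over $H_0$.
Since $A \subset X^\times$, the set $X^\times$ is connected and dense. For
any half-space $H$, the set $A \cap f\Inv(H)$ is connected by
Lemma~\ref{basic}(1), and it is dense in the open set $f\Inv(H)$. So
$f\Inv(H)$ is connected.

\medskip

Assume (b) or (c). Then $X^\times$ is dense. If $U$ is a basic neighborhood,
the convex set $f(U)$ lies in no line through the origin, so
$f(U) \ssminus \{0\}$ is connected. By Lemma~\ref{preimage},
$U \cap X^\times$ is connected, and by Lemma~\ref{dense}, so is $X^\times$.

The sheets over all the half-spaces form an open cover of $X^\times$. So any
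two of them are joined by a finite \emph{chain} of such sheets, in which
consecutive terms intersect.

\medskip

Assume (b). Call two points \emph{linked} if they lie in one sheet over some
half-space. By Lemma~\ref{basic}(1), linked points $x$ and $x'$ lie in the
same sheet over \emph{every} half-space that contains $f(x)$ and $f(x')$.
Three linearly independent vectors lie in a common half-space. Therefore, if
$x$ is linked to $x'$, if $x'$ is linked to $x''$, and if $f(x)$, $f(x')$,
$f(x'')$ are linearly independent, then $x$ is linked to $x''$.

Let $S$ and $S'$ be sheets over a half-space $H$, and join them by a chain
$S = S_0, S_1, \ldots, S_m = S'$. Choose successively
$$ x_0 \in S_0, \qquad x_i \in S_{i-1} \cap S_i \ \ (1 \leq i \leq m),
   \qquad x_{m+1} \in S_m, $$
so that no $f(x_i)$ lies in the span of two or fewer of the earlier values.
This is possible because at each step we only need to avoid finitely many
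nowhere dense sets in a nonempty open set. Each $x_i$ is linked to
$x_{i+1}$. By induction, $x_0$ is linked to every $x_i$. In particular,
$x_0$ and $x_{m+1}$ lie in the same sheet over $H$. So $S = S'$.

\medskip

Assume (c). Fix a point $z$ with $f(z) = 0$ and a basic neighborhood $U$ of
$z$, over a ball $B$ centered at the origin. For each half-space $H$, the
set $U \cap f\Inv(H)$ is connected, so at most one sheet over $H$ meets $U$.
It remains to show that every sheet over every half-space meets $U$. At
least one does, because $X^\times$ is dense. Using chains, we are reduced to
the following claim:
\begin{quote}
If a sheet $S$ over $H$ meets $U$, and if a sheet $S'$ over $H'$ meets $S$,
then $S'$ meets $U$.
\end{quote}

The connected set $U \cap f\Inv(H)$ is contained in $S$. Both it and
$S \cap f\Inv(B)$ are sheets over $B \cap H$. By Lemma~\ref{basic}(3),
\begin{equation} \label{near zero}
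 f(S) \cap B = f(U) \cap H = C_z \cap B \cap H.
\end{equation}
This set is nonempty, and $C_z$ is a cone with vertex $0$. So the origin is
in the closure of $f(S)$.

Take $x \in S \cap S'$, and let $I = \{ t f(x) \mid 0 < t \leq 1 \}$. Then
$I \subset H \cap H'$. The closure of $f(S)$ is convex, so it contains $I$.
Since $f(S)$ is closed in $H$, we get $I \subset f(S)$. The set
$S \cap f\Inv(I)$ is connected, contains $x$, and lies in $f\Inv(H')$. Hence
it is contained in $S'$.

Choose $w \in I \cap B$. By \eqref{near zero}, $w = f(x')$ for some
$x' \in U \cap f\Inv(H) \subset S$. Then
$x' \in S \cap f\Inv(I) \subset S'$, so $S'$ meets $U$. This proves the
claim.
\end{proof}

\section{The convexity package for self-similar maps}
\label{sec:package}

To lift paths we use the following case of Michael's selection theorem
\cite[Theorem~1.2, with $n=0$]{Mi}.

\begin{Theorem} \label{michael}
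Let $F_t$, for $t \in [0,1]$, be nonempty, closed, path connected subsets of
a complete metric space. Assume the following.
\begin{itemize}
\item For each open set $W$, the set of those $t$ for which $F_t$ meets $W$
is open.
\item Each neighborhood $V$ of a point of $\bigcup_t F_t$ contains a
neighborhood $W$ of that point such that, for every $t$, any two points of
$F_t \cap W$ are joined by a path in $F_t \cap V$.
\end{itemize}
Then, for any $x_0 \in F_0$ and $x_1 \in F_1$, there is a path $x(t)$ from
$x_0$ to $x_1$ with $x(t) \in F_t$ for all $t$.
\end{Theorem}

We also use two standard facts. A locally compact separable metric space is
completely metrizable, and a connected, locally connected, completely
metrizable space is path connected.

\begin{Proposition} \label{package}
Let $X$ be connected, and let $f$ be locally conical and self-similar.
Assume one of the conditions \textup{(a), (b), (c)} of
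Proposition~\ref{one sheet}. Let $C = \{0\} \cup f(X)$. Then
\begin{enumerate}
\item $C$ is a closed convex cone with vertex $0$, and $C_x = C + \R f(x)$
for every $x \in X$.
\item The map $f$ is open onto its image.
\item If $A \subset f(X)$ is connected and $A \neq \{0\}$, then $f\Inv(A)$
is connected.
\item Let $c \co [0,1] \to f(X)$ be a path that is not identically zero. For
any $x_0 \in f\Inv(c(0))$ and $x_1 \in f\Inv(c(1))$, there is a path $x(t)$
from $x_0$ to $x_1$ with $f(x(t)) = c(t)$ for all $t$.
\item If each $C_x$ is a translate of a polyhedral cone that is rational
with respect to a fixed lattice in $E$, then $C$ is a rational polyhedral
cone.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Propositions~\ref{uniform} and~\ref{one sheet}, for every half-space $H$
the set $f\Inv(H)$ is empty or is a sheet over $H$. So $C \cap H$ is convex
and closed in $H$, and the map
\begin{equation} \label{punctured}
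 f \co X^\times \to C \ssminus \{0\}
\end{equation}
is open and has connected level sets. Also, $C \ssminus \{0\}$ is nonempty
and connected, because $X^\times$ is.

\emph{Parts (1) and (2).}
Since the half-spaces cover $E \ssminus \{0\}$, the set $C$ is closed. It is
invariant under $\chi(\Gamma)$, which contains arbitrarily large and
arbitrarily small numbers. So, if $u \in C \cap H$, convexity of $C \cap H$
gives $\Rplus \cdot u \subset C$. Thus $C$ is a cone. A segment with
endpoints in $C$ either misses the origin, and then lies in a half-space, or
passes through the origin, and then lies in the union of two rays of $C$. In
both cases it lies in $C$. So $C$ is convex.

Let $x \in X^\times$ and $u = f(x)$. Since \eqref{punctured} is open, $C_x$
and $C$ coincide near $u$. Therefore
$C_x - u = \R_{\geq 0} \cdot (C - u) = C + \R u$, and so $C_x = C + \R u$.

Let $f(z) = 0$, and let $U$ be a basic neighborhood of $z$, with
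$f(U) = C_z \cap B$. Then $C_z \subset C$. The set
$f(U \cap X^\times) = (C_z \cap B) \ssminus \{0\}$ is nonempty and is open
in $C \ssminus \{0\}$. By rescaling, $C_z \ssminus \{0\}$ is open in
$C \ssminus \{0\}$. It is also closed there, so $C_z = C$. This proves (1).
It also shows that the basic neighborhoods of $z$ map onto neighborhoods of
$0$ in $C$. Together with the openness of \eqref{punctured}, this
proves~(2).

\emph{Part (3).}
The basic neighborhoods show that every level set of $f$ is locally
connected. Let $Z_0$ be a connected component of $f\Inv(0)$, or the empty
set if $f$ has no zeros. Then $X_0 = X^\times \cup Z_0$ is open in $X$, and
\begin{equation} \label{X0}
 f \co X_0 \to f(X)
\end{equation}
is an open surjection with connected level sets. By Lemma~\ref{preimage},
$X_0 \cap f\Inv(A)$ is connected. As $Z_0$ varies, these sets cover
$f\Inv(A)$. If $A$ is nonempty, they all contain the nonempty set
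$f\Inv(A \ssminus \{0\})$. This proves (3).

\emph{Part (4).}
Suppose first that $x_0$ and $x_1$ lie in one of the sets $X_0$. Choose a
complete metric on $X_0$, and let $F_t = X_0 \cap f\Inv(c(t))$. The sets
$F_t$, and their intersections with any basic neighborhood $U \subset X_0$,
are connected, locally connected, and locally compact. Hence they are path
connected. This gives the second condition of Theorem~\ref{michael}, with
$W$ a basic neighborhood in $V$. The first condition holds because
\eqref{X0} is open. So the required path exists.

Otherwise, $c(0) = c(1) = 0$. Choose $t_*$ with $c(t_*) \neq 0$ and a point
$x_*$ over $c(t_*)$. Since $x_*$ lies in all the sets $X_0$, we may apply
the previous case on $[0,t_*]$ and on $[t_*,1]$ and concatenate.

\emph{Part (5).}
By (1), each $C_x$ is invariant under translation by $f(x)$, so it is itself
a rational polyhedral cone. If $\dim C = 1$, then $C$ is a ray in the
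rational line $C_x$, for any $x \in X^\times$, and we are done.

Suppose that $\dim C \geq 2$, and let $\Sigma$ be the unit sphere in $E$. By
compactness, there are points $x_1,\ldots,x_N$ and open sets
$W_1,\ldots,W_N$ that cover $C \cap \Sigma$, such that
$W_i \cap C = W_i \cap C_{x_i}$. The cone $C' = \bigcap_i C_{x_i}$ is
rational polyhedral, contains $C$, and coincides with $C$ on each $W_i$. So
$C \cap \Sigma$ is open and closed in $C' \cap \Sigma$. The latter set is
connected, because $C'$ is a convex cone of dimension at least two. Hence
$C = C'$.
\end{proof}

\section{Contact and conformal symplectic momentum maps}
\label{sec:momentum}

We recall the local convexity theorem. It is the combination of
Theorems~2.2, 2.3, and~5.1 of Knop's paper \cite{Kn}, and it rests on
\cite[Theorem~6.5]{Sj}.

\begin{Theorem} \label{local}
Let $(Q,\omega,\Phi)$ be a Hamiltonian $K$--manifold, and let $y \in Q$.
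There is a set $C_y \subset \ft^*$, the translate by $\Phi_+(y)$ of a convex
rational polyhedral cone, with the following property. Every invariant
neighborhood of $y$ contains an invariant open neighborhood $U$ of $y$ such
that $\Phi_+(U)$ is convex and open in $C_y$, and such that
$\Phi_+|_U \co U \to \Phi_+(U)$ is open and has connected level sets.
\end{Theorem}

We call $C_y$ the \emph{local cone} at $y$.

\begin{Definition} \label{def:Q}
A Hamiltonian $K$--manifold $(Q,\omega,\Phi)$ is \emph{self-similar} if
there are a discrete group $\Gamma$ and a nontrivial homomorphism
$\chi \co \Gamma \to \Rplus$ such that $\Gamma$ acts smoothly, freely, and
properly on $Q$, the action commutes with $K$, the quotient $Q/\Gamma$ is
compact, and $\Phi \circ \gamma = \chi(\gamma) \Phi$ for all
$\gamma \in \Gamma$.
\end{Definition}

An effective action is \emph{exceptional} if it satisfies (E1) or (E2) of
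Section~\ref{sec:intro}. This depends only on $K$ and on the image of the
momentum map.

\begin{Lemma} \label{trichotomy}
Let $K \neq \{1\}$ act effectively on a connected Hamiltonian $K$--manifold
$(Q,\omega,\Phi)$, and let $f \co Q/K \to \ft^*$ be induced by $\Phi_+$.
Then $f$ is locally conical, with cones $C_y$. If the action is not
exceptional, then $f$ satisfies one of the conditions
\textup{(a), (b), (c)} of Proposition~\ref{one sheet}.
\end{Lemma}

\begin{proof}
Take $U$ as in Theorem~\ref{local}, and take a ball $B$ centered at
$\Phi_+(y)$ with $C_y \cap B \subset \Phi_+(U)$. Then
$(U \cap \Phi_+\Inv(B))/K$ is a sheet over $B$ with image $C_y \cap B$. So
$f$ is locally conical.

For $0 \neq \zeta \in \fk$, the closed set $\{ \Phi^\zeta = 0 \}$ is nowhere
dense. Indeed, otherwise $\zeta_Q$ would vanish on a nonempty open set.
Being a Killing field for an invariant metric on a connected manifold, it
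would then vanish identically, contrary to effectiveness.

Suppose that $K$ is not abelian, and let $\zeta \in \ft$ be the sum of the
positive coroots. Then $\zeta$ is nonnegative on $\ft^*_+$, and it vanishes
there only at points that are fixed by the coadjoint action. So, if
$\langle \Phi_+(y),\zeta \rangle = 0$, then $\Phi(y) = \Phi_+(y)$ and
$\Phi^\zeta(y) = 0$. Hence the preimage of the half-space
$\{ \zeta > 0 \}$ is dense, and (a) holds.

Suppose that $K$ is a torus. Then the preimage of every proper linear
subspace is nowhere dense. If the image lies in the closure of a half-space,
(a) holds. If $\dim K \geq 3$, (b) holds. If $\dim K = 2$ and $\Phi$ has a
zero, (c) holds. The remaining cases are (E1) and (E2).
\end{proof}

\begin{Theorem} \label{general main}
Let $K$ be a nontrivial compact connected Lie group, and let
$(Q,\omega,\Phi)$ be a connected self-similar Hamiltonian $K$--manifold.
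Assume that the action is effective and is not exceptional. Let
$C(\Phi) = \{0\} \cup \Phi_+(Q)$. Then
\begin{enumerate}
\item Let $c \co [0,1] \to \Phi_+(Q)$ be a path that is not identically
zero. For any $y_0 \in \Phi_+\Inv(c(0))$ and $y_1 \in \Phi_+\Inv(c(1))$,
there is a path $y(t)$ from $y_0$ to $y_1$ with $\Phi_+(y(t)) = c(t)$ for
all $t$.
\item The map $\Phi_+$ is open onto its image.
\item If $A \subset \Phi_+(Q)$ is connected and $A \neq \{0\}$, then
$\Phi_+\Inv(A)$ is connected.
\item $C(\Phi)$ is a convex rational polyhedral cone, and
$C_y = C(\Phi) + \R \, \Phi_+(y)$ for every $y \in Q$. In particular, if
$\Phi(y) = 0$, then $C(\Phi) = C_y$.
\item For every nonzero $\mu \in \Phi(Q)$, the level set $\Phi\Inv(\mu)$ is
path connected, and $\pi_1(\Phi\Inv(\mu)) \to \pi_1(Q)$ is onto.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $N = Q/\Gamma$. Pull back to $Q$ a $K$--invariant Riemannian metric on
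$N$, and give $X = Q/K$ the distance between orbits. Then $X$ is a
connected, locally compact, separable metric space, on which $\Gamma$ acts
by isometries. Since $N$ is compact, the translates of some compact set
cover $X$. So the map $f \co X \to \ft^*$ induced by $\Phi_+$ is
self-similar. By Lemma~\ref{trichotomy}, Proposition~\ref{package} applies
to $f$.

This gives (4). The quotient map $Q \to X$ is open and has connected level
sets, so, by Lemma~\ref{preimage}, we also get (2) and (3).

For (1), first lift $c$ to a path in $X$ from $K \cdot y_0$ to
$K \cdot y_1$. Every path in the orbit space of a compact Lie group action
lifts \cite[Theorem~II.6.2]{Br}; let $y'(t)$ be a lift of our path to $Q$.
Because $K$ is connected, there is a path $k(t)$ in $K$ with
$k(0) \cdot y'(0) = y_0$ and $k(1) \cdot y'(1) = y_1$. Take
$y(t) = k(t) \cdot y'(t)$.

We turn to (5). Let $F = \Phi\Inv(K \cdot \mu)$, and fix a base point
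$y_0 \in \Phi\Inv(\mu)$. The set $F$ is a nonzero level set of $\Phi_+$. By
(1), applied to a constant path, it is path connected. The equivariant map
$\Phi \co F \to K \cdot \mu$ is a fiber bundle with fiber $\Phi\Inv(\mu)$,
and the coadjoint orbit $K \cdot \mu$ is simply connected. By the homotopy
exact sequence, $\Phi\Inv(\mu)$ is path connected and
$\pi_1(\Phi\Inv(\mu)) \to \pi_1(F)$ is onto. It remains to show that
$\pi_1(F) \to \pi_1(Q)$ is onto.

Let $\Lambda \subset \pi_1(Q,y_0)$ be the image of $\pi_1(K)$ under the
orbit map, and let $\hat{Q} \to Q$ be the connected covering that
corresponds to $\Lambda$. By the lifting criterion, the action of $K$ lifts
to $\hat{Q}$. The image of $\Lambda$ in $\pi_1(N)$ is central: for a loop
$k(s)$ in $K$ and a loop $b(t)$ in $N$, the map
$(s,t) \mapsto k(s) \cdot b(t)$ is defined on a torus. So $\hat{Q} \to N$ is
a Galois covering. Its deck group maps onto $\Gamma$, and it commutes with
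$K$ because $K$ is connected. With the pullbacks of $\omega$ and $\Phi$, the
manifold $\hat{Q}$ is therefore a self-similar Hamiltonian $K$--manifold.
The action is effective, and it is not exceptional, since the momentum image
is unchanged.

By (1), applied to $\hat{Q}$, the preimage $\hat{F}$ of $F$ is path
connected. Given a loop in $Q$ based at $y_0$, lift it to $\hat{Q}$ and join
the endpoints of the lift by a path in $\hat{F}$. This shows that the given
loop differs from a loop in $F$ by an element of $\Lambda$. But the elements
of $\Lambda$ are represented by loops in $K \cdot y_0$, which is contained
in $F$. So $\pi_1(F) \to \pi_1(Q)$ is onto.
\end{proof}

We can now prove the results stated in the introduction.

\begin{Theorem} \label{contact main}
Let a nontrivial compact connected Lie group $K$ act effectively on a
compact connected cooriented contact manifold $M$, with contact momentum map
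$\Psi \co M \times \Rplus \to \fk^*$. Assume that one of the following
holds.
\begin{itemize}
\item $K$ is not abelian.
\item $K$ is a torus of dimension greater than two.
\item $K$ is a two-torus, and $\Psi$ has a zero.
\item $K$ is a torus, and $\Psi^\zeta \geq 0$ everywhere for some
$\zeta \neq 0$.
\end{itemize}
Then conclusions \textup{(1)--(5)} of Theorem~\ref{general main} hold for
$Q = M \times \Rplus$ and $\Phi = \Psi$. In particular, $\Psi$ has the
properties \textup{(C1)--(C4)}.
\end{Theorem}

\begin{proof}
The assumption says exactly that the action is not exceptional. Let
$\Gamma = \Z$ act on $M \times \Rplus$ by $n \cdot (x,t) = (x,2^n t)$. By
\eqref{contact mm}, this makes the symplectization self-similar, with
$\chi(n) = 2^n$. Apply Theorem~\ref{general main}, and note that
$\pi_1(M \times \Rplus) = \pi_1(M)$.
\end{proof}

\begin{Remark}
For tori of dimension greater than two, Theorem~\ref{contact main} contains
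the main theorem of \cite[Section~9]{CK}. Indeed, by (4), the segments
considered there lie in the image of $\Psi$, so (1) lifts them with their
affine parametrization. Similarly, the convex sets considered there meet the
image of $\Psi$ in convex sets other than $\{0\}$, to which (3) applies.
\end{Remark}

A \emph{conformal symplectic manifold} $(N,\sigma,\theta)$ consists of a
manifold $N$, a nondegenerate two-form $\sigma$, and a closed one-form
$\theta$, such that $d\sigma + \theta \wedge \sigma = 0$. It is
\emph{strict} if $\theta$ is not exact. An action of $K$ that preserves
$\sigma$ and $\theta$ is \emph{Hamiltonian} if there is an equivariant map
$\varphi \co N \to \fk^*$, the \emph{twisted momentum map}, with
\begin{equation} \label{twisted}
 d\varphi^\zeta + \varphi^\zeta \theta = -\iota(\zeta_N)\sigma
 \quad \text{for all } \zeta \in \fk.
\end{equation}
Suppose that $N$ is connected. Let $p \co Q \to N$ be the Galois covering
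that corresponds to the kernel of the period map of $\theta$, and write
$p^*\theta = dh$. The form $\omega = e^h p^*\sigma$ is symplectic, and
$(Q,\omega)$ is called the \emph{symplectic cover} of $N$. For this
formalism, see \cite{BGP,CSY}.

\begin{Theorem} \label{lcs main}
Let a nontrivial compact connected Lie group $K$ act effectively and in a
Hamiltonian fashion on a compact connected strict conformal symplectic
manifold $N$, with twisted momentum map $\varphi$. Assume that $\varphi$
satisfies neither \textup{(E1)} nor \textup{(E2)}. Then conclusions
\textup{(1)--(5)} of Theorem~\ref{general main} hold for the symplectic
cover $Q$ and the map $\Phi = e^h p^*\varphi$. In particular,
$$ \R_{\geq 0} \cdot \bigl( \varphi(N) \cap \ft^*_+ \bigr) $$
is a convex rational polyhedral cone.
\end{Theorem}

\begin{proof}
Let $\beta = \iota(\zeta_N)\sigma$. By \eqref{twisted},
$d\beta = -\theta \wedge \beta$. So
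$$ 0 = L_{\zeta_N}\sigma
     = d\beta - \iota(\zeta_N)(\theta \wedge \sigma)
     = -\theta(\zeta_N) \, \sigma. $$
Thus $\theta$ vanishes along the orbits. It follows that the action of $K$
lifts to $Q$ and preserves $h$. The lifted action is effective, and it
commutes with the deck group $\Gamma$ because $K$ is connected. By
\eqref{twisted}, $\Phi$ is a momentum map for $\omega$.

For $\gamma \in \Gamma$, the function $\gamma^*h - h$ is a constant, which
we write as $\log \chi(\gamma)$. Then $\Phi \circ \gamma = \chi(\gamma)\Phi$,
and the homomorphism $\chi$ is nontrivial because $\theta$ is not exact. So
$Q$ is self-similar. Since $\Phi(y)$ is a positive multiple of
$\varphi(p(y))$, the action on $Q$ is not exceptional, and
Theorem~\ref{general main} applies. For the same reason, the cone $C(\Phi)$
equals $\R_{\geq 0} \cdot (\varphi(N) \cap \ft^*_+)$.
\end{proof}

\section{Examples}
\label{sec:examples}

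\begin{Example}[the exceptional cases] \label{ex:sharp}
These examples come from Lerman~\cite{Le2} and are analyzed in
\cite[Section~10]{CK}. Let $(S^1)^2$ act on the second factor of
$\R/2\pi n\Z \times (S^1)^2$, with the contact form
$\cos s \, d\theta_1 + \sin s \, d\theta_2$. The momentum map is
$t(\cos s,\sin s)$, so we are in case (E2). The action of
$S^1 \times \{1\}$ is in case (E1). For both actions, every nonzero level
set has $n$ components. Contact cuts of these manifolds give actions of type
(E2) for which (C1) fails, and actions of both types for which (C3) fails.
\end{Example}

\begin{Example}[two-torus actions with zeros] \label{ex:two}
Let $K$ be a two-torus acting as in Theorem~\ref{contact main}, and let
$\Psi(y) = 0$. Let $\fh$ be the Lie algebra of the stabilizer of $y$, let
$\fh^0 \subset \ft^*$ be its annihilator, and let
$\eta_1,\ldots,\eta_r \in \ft^*$ be extensions of the weights of the
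symplectic slice at $y$. The local normal form computes $C_y$, and we get
$$ C(\Psi) = \fh^0 + \R_{\geq 0}\,\eta_1 + \ldots + \R_{\geq 0}\,\eta_r. $$
So a single orbit determines the momentum cone, which is the plane, a
half-plane, or a sector of angle less than $\pi$. The plane occurs in the
next example, and the quadrant occurs for the action on $S^5 \subset \C^3$
that rotates the first two coordinates.
\end{Example}

\begin{Example}[the zero level set] \label{ex:zero}
The zero level set must be excluded from (C2) for nonabelian groups too. As
in the abelian example of \cite[Section~10]{CK}, let $K$ act by left
multiplication on the first factor of $K \times S^1$, and let $M$ be the
cosphere bundle of $K \times S^1$. The symplectization is
$K \times S^1 \times ((\fk^* \times \R) \ssminus \{0\})$, and the momentum
map sends $(k,a,\nu,s)$ to $k \cdot \nu$. The momentum cone is $\ft^*_+$.
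The zero level set is $K \times S^1 \times (\R \ssminus \{0\})$, which has
two components.
\end{Example}

\begin{Example}[a blow-up] \label{ex:blowup}
Let $(S^1)^2$ rotate the first two coordinates of $\C^3 \ssminus \{0\}$, and
let $\Z$ act by powers of $z \mapsto 2z$. Perform an equivariant symplectic
blow-up in a small ball around $(0,0,1)$ and in all the $\Z$--translates of
this ball. The result is the symplectic cover of a compact strict conformal
symplectic manifold. The momentum map has zeros, so the action is not of Lee
type. There is a fixed point $y$ with momentum $(\eps,0)$ for some
$\eps > 0$, whereas a contact momentum map vanishes at fixed points. So this
Hamiltonian manifold is not a symplectization. Its momentum cone is the
quadrant. The weights at $y$ are $(1,0)$, $(-1,0)$, and $(-1,1)$. They
generate the upper half-plane, in agreement with
Theorem~\ref{general main}(4).
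\end{Example}

\begin{Example}[Liouville manifolds] \label{ex:liouville}
Let $(W,d\lambda)$ be the completion of a compact connected Liouville domain
on which $K$ acts effectively and preserves $\lambda$, and let
$\Phi^\zeta = \lambda(\zeta_W)$. Then $\Phi_+(W)$ is a convex rational
polyhedral cone, $\Phi_+$ is open onto it, and \emph{all} the level sets of
$\Phi$ are connected. For cotangent bundles and Stein manifolds, results of
this kind are in \cite{Sj,HH,Kn}.

To see this, let $\rho \co W \to \R_{\geq 0}$ be the radial coordinate on
the symplectization of the boundary, extended by zero on the skeleton. It is
continuous and proper. Let
$$ Q = \{ (w,z) \in W \times \C \mid \rho(w) + |z|^2 > 0 \}, $$
with the action of $K \times S^1$ and the momentum map
$(\Phi(w),|z|^2/2)$. The manifold $Q$ is connected, since it contains
$W \times (\C \ssminus \{0\})$ as a dense subset. The time one map of the
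Liouville flow of $W \times \C$ multiplies both the momentum map and the
proper function $\rho + |z|^2$ by $e$. So $Q$ is self-similar. The last
component of the momentum map is nonnegative, so the action is not
exceptional, and Theorem~\ref{general main} applies.

The set $\Phi_+(W)$ is invariant under rescaling, and the momentum cone of
$Q$ is closed, so this cone is $\Phi_+(W) \times \R_{\geq 0}$. Hence
$\Phi_+(W)$ is a convex rational polyhedral cone. The other two assertions
follow by restricting to $\{ |z| = 1 \} = W \times S^1$, where the momentum
map of $Q$ has no zeros.
\end{Example}

\end{document}
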